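\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\In}{\mathrm{I}^{\natural}}
\newcommand{\HF}{\widehat{\mathrm{HF}}}
\newcommand{\Cr}{\widetilde{C}}
\DeclareMathOperator{\KHI}{KHI}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\idd}{id}
\newcommand{\Khr}{\widetilde{\Kh}}

\title{Khovanov homology of rank three in $\RP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

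\begin{document}

\begin{abstract}
We prove Yang's conjecture that a null-homologous knot in $\RP^3$ with three-dimensional reduced Khovanov homology is, up to mirror image, the local trefoil or the two-crossing knot $2_1$. The main new tool is a spectral sequence from the Khovanov homology of a null-homologous knot in $\RP^3$ to that of one component of its preimage in $S^3$.
\end{abstract}

\maketitle

\section{Introduction}

In $S^3$, reduced Khovanov homology has dimension $1$ only for the unknot \cite{KM11} and dimension $3$ only for the trefoils \cite{BaS22}. Khovanov homology is also defined for links in $\RP^3$ \cite{APS04}, where it has been studied in \cite{Che21,MW,Yan,BoS26}. Yang \cite{Yan} extended the first of these results to $\RP^3$ using instanton Floer homology, and conjectured an extension of the second. This paper proves that conjecture.

A link in $\RP^3$ has \textit{class $0$} if it is null-homologous and \textit{class $1$} otherwise. It is \textit{local} if it lies in a ball. The simplest non-local knot of class $0$ is the knot $2_1$ of Drobotukhina's table \cite{Dro94}. To draw it, place the two-strand braid $\sigma^2$ in a disk and identify antipodal boundary points. Coefficients are in $\F=\Z/2$ unless we say otherwise. Our main result confirms \cite[Conjecture 5.1]{Yan}.

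\begin{thm}\label{main}
Let $K$ be a class $0$ knot in $\RP^3$. Then $\dim\Khr(K)=3$ if and only if $K$ is a local trefoil, the knot $2_1$, or the mirror of $2_1$.
\end{thm}

Yang's rank inequality gives $\dim\KHI(\RP^3,K)\le 6$ for such a knot, and the case left open in \cite{Yan} is that of equality. We do not classify the knots with six-dimensional instanton homology. Instead we extract more information from Khovanov homology, using the universal cover.

The preimage of a class $0$ knot $K$ in $S^3$ is a link $K_1\cup K_2$ whose components are exchanged by the antipodal map. We call $K_1$ the \textit{lift} of $K$. The parity of the quantum grading gives a splitting
\[\Khr(K)=\Khr^{\ev}(K)\oplus\Khr^{\od}(K).\]
The first step is to relate $K$ to its lift.

\begin{thm}\label{ss}
Let $K$ be a class $0$ knot in $\RP^3$. There is a spectral sequence with $E_1$ page $\Khr(K)$ and $E_\infty$ page isomorphic to $\Khr(K_1)$, the reduced Khovanov homology of the lift in $S^3$. Its $r$-th differential has bidegree $(1-2r,-2r)$, and no class of odd quantum grading survives.
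\end{thm}

The construction adapts the link-splitting spectral sequence of Batson and Seed \cite{BaSe15}. Their differential uses a weight on each component of a link, and so is trivial for a knot. Here the weights are placed on $K_1$ and $K_2$. They do not descend to $K$, but the resulting error term vanishes in characteristic $2$.

The second step is to decide when the resulting inequality is sharp. For this we use Chen's spectral sequence \cite{Che21} and the method of Hedden--Ni \cite{HN13} and Lipshitz--Sarkar \cite{LS22} for finding spheres in branched double covers.

\begin{thm}\label{ineq}
For every class $0$ knot $K$ in $\RP^3$,
\[\dim\Khr(K)\ge\dim\Khr(K_1),\]
with equality if and only if $K$ is local.
\end{thm}

The last step concerns the linking number $\lambda$ of $K_1$ and $K_2$. If $K$ is non-local of genus $g$ and $\dim\Khr(K)=3$, we show that $0<|\lambda|\le 2g$. On the other hand, the instanton bound leaves so few possibilities for the Alexander polynomial that $|\lambda|\ge 4g-2$. Hence $g=1$, and the classification follows.

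Yang proposed to deduce Theorem \ref{main} from a second conjecture \cite[Conjecture 5.2]{Yan}, that the rank inequality is strict for every non-local class $0$ knot. We do not settle that conjecture, but we prove it for alternating knots.

\begin{thm}\label{alt}
If $K$ is a non-local alternating class $0$ knot in $\RP^3$, then
\[2\dim\Khr(K)>\dim\In(\RP^3,K;\CC).\]
\end{thm}

We also answer the question in \cite[Remark 1.4]{Yan} about Chen's variant $\Khr^{\alpha_{HF}}$ of Khovanov homology.

\begin{cor}\label{chen cor}
For a class $0$ knot $K$ in $\RP^3$ we have $\dim\Khr^{\alpha_{HF}}(K)\ge4$, with equality if and only if $K$ is the unknot.
\end{cor}

\subsection*{Organization of the paper}
Section \ref{sec bg} fixes notation and states the results we quote. Theorem \ref{ss} is proved in Section \ref{sec ss} and Theorem \ref{ineq} in Section \ref{sec local}. Section \ref{sec lk} relates $\lambda$ to the Jones and Alexander polynomials. In Section \ref{sec det} we prove Theorem \ref{main}, Corollary \ref{chen cor} and Theorem \ref{alt}.

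\section{Background}\label{sec bg}

\subsection{Khovanov homology for class $0$ links}

We regard links as lying in the twisted $I$-bundle
\[\bigl(S^2\times[-1,1]\bigr)/\bigl((x,h)\sim(-x,-h)\bigr)\subset\RP^3\]
and project them to $\RP^2$. Diagrams of isotopic links are related by isotopies of $\RP^2$ and by Reidemeister moves inside disks \cite{Dro90}.

Let $D$ be a diagram of an oriented class $0$ link with $N=n_++n_-$ crossings. For $v\in\{0,1\}^N$, the resolution $D_v$ consists of $|D_v|$ circles, each of which bounds a disk. Let $C_v=\F[X_Z]/(X_Z^2)$, with one variable for each circle $Z$, and let $C(D)=\bigoplus_vC_v$. A monomial of degree $m$ in $C_v$ has gradings
\[i=|v|-n_-,\qquad j=|D_v|-2m+|v|+n_+-2n_-.\]
For a point or edge $e$ of $D$, let $X_e$ be multiplication by the variable of the circle through $e$.

Changing the smoothing at a crossing $c$ merges two circles, splits a circle, or is a $1$-to-$1$ bifurcation. The associated saddle map respectively identifies two variables, multiplies by the sum of the two new variables, or is zero. Write $d_c$ for the saddle map from the $0$-smoothing to the $1$-smoothing, and $d_c^*$ for the saddle map in the other direction. They have bidegrees $(1,0)$ and $(-1,-2)$. The Khovanov differential is $d=\sum_cd_c$.

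These maps come from a TQFT on unoriented dotted surfaces, which is the usual one on orientable surfaces and zero on non-orientable ones \cite{TT06}. It satisfies Bar-Natan's local relations \cite{BN05}. In particular, saddle maps at different crossings commute. Neck cutting gives
\begin{equation}\label{neck}
d_cd_c^*+d_c^*d_c=X_e+X_{e'},
\end{equation}
where $e,e'$ are the two edges of either strand through $c$. At a $1$-to-$1$ bifurcation both sides are zero.

For a marked point $p$, the reduced complex is $\Cr(D)=C(D)/X_pC(D)=\bigoplus_v\Cr_v$, with $j$ lowered by $1$. The operator $\theta=\sum_Z\partial/\partial X_Z$ commutes with all saddle maps and satisfies $\theta^2=0$ and $\theta X_p+X_p\theta=1$. As in \cite{Shu14}, it follows that
\begin{equation}\label{split}
C(D)=\ker\theta\oplus X_p\ker\theta\cong\Cr(D)\{1\}\oplus\Cr(D)\{-1\},
\end{equation}
compatibly with every $d_c$ and $d_c^*$.

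We call $v$ \textit{even} or \textit{odd} according to the parity of $j$ on $\Cr_v$. The parity changes exactly along $1$-to-$1$ bifurcations, so all saddle maps preserve the splitting $\Cr=\Cr^{\ev}\oplus\Cr^{\od}$. This splitting also appears in \cite{Che21,BoS26}. The oriented resolution $o$ of a knot is even, because Seifert's algorithm produces an orientable surface with one boundary component and Euler characteristic $|D_o|-N$. A local knot has a diagram in a disk, so its odd part vanishes.

\begin{ex}\label{ex21}
In the standard diagram of $2_1$, the resolutions $00$, $10$ and $01$ have one circle, and $11$ has two. The edges leaving $00$ are $1$-to-$1$ bifurcations, and the two maps into $\Cr_{11}$ have the same one-dimensional image. Hence $\dim\Khr^{\ev}(2_1)=1$ and $\dim\Khr^{\od}(2_1)=2$.
\end{ex}

\subsection{Branched double covers}

Let $W=\langle w_1,w_2,w_3,w_4\rangle$ and $\overline V=\langle v_+,v_-\rangle$. Define $f\colon W\to\overline V$ and $f'\colon\overline V\to W$ by $f(w_1)=v_-$ and $f'(v_+)=w_2$, with all other basis vectors sent to zero. Up to a change of basis, this is Chen's dyad $\alpha_{HF}$. For a parity $\epsilon$ with opposite parity $\bar\epsilon$, set
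\[E^\epsilon(D)=(W\otimes\Cr^{\epsilon})\oplus(\overline V\otimes\Cr^{\bar\epsilon}).\]
Its differential is $\idd\otimes d$, plus $f\otimes\idd$ or $f'\otimes\idd$ along each $1$-to-$1$ bifurcation. The homology of $E^{\ev}(D)$ is Chen's variant $\Khr^{\alpha_{HF}}$.

\begin{thm}[{\cite[Section 3]{Che21}}]\label{chen}
Let $D$ be a diagram of a class $0$ knot $K$. The two double covers of $\RP^3$ branched along the mirror of $K$ can be labelled $Y^{\ev}$ and $Y^{\od}$ so that the link surgeries spectral sequence \cite{OS05} converging to $\HF(Y^\epsilon)$ has $E_1$ page
\[\bigoplus_v\HF(Y_v)=E^\epsilon(D).\]
Here $Y_v$ is a double cover branched along the resolution $v$. If $v$ has parity $\bar\epsilon$, then $Y_v=\#^{|D_v|}S^1\times S^2$. If $v$ has parity $\epsilon$, then $Y_v=(\RP^3\#\RP^3)\#^{|D_v|-1}S^1\times S^2$, and $\HF(Y_v)=W\otimes\Cr_v$ is the K\"unneth decomposition.
\end{thm}

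Chen states the result for $\epsilon=\ev$. The other case is obtained by moving the auxiliary point $P$ of \cite{Che21} across a strand. The computation of the groups and edge maps there treats both kinds of vertex, and so covers both cases.

The complex $E^\epsilon(D)$ has subcomplexes
\begin{equation}\label{filt}
U=\langle w_2\rangle\otimes\Cr^\epsilon\ \subset\ U\oplus(\overline V\otimes\Cr^{\bar\epsilon})\ \subset\ E^\epsilon(D),
\end{equation}
and the differential on each of the three subquotients is $\idd\otimes d$. Therefore
\begin{equation}\label{HFbound}
\dim\HF(Y^\epsilon)\le4\dim\Khr^\epsilon(K)+2\dim\Khr^{\bar\epsilon}(K).
\end{equation}

\subsection{Instanton knot homology}

Let $K$ be a class $0$ knot with exterior $M$. Linking number with $K$ and the inclusion into $\RP^3$ identify $H_1(M)$ with $\langle t\rangle\times\langle u\mid u^2\rangle$, where $t$ is the meridian. Let $\tau(M)$ be the maximal abelian torsion. Then $(t-1)\tau(M)$ is the Euler characteristic of knot Floer homology \cite{FJR11}. Both spin$^c$ structures on $\RP^3$ are self-conjugate, so we may normalize it as
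\[(t-1)\tau(M)=\Delta_+(t)+u\Delta_-(t),\qquad \Delta_\pm(t)=\Delta_\pm(t^{-1}),\quad\Delta_\pm(1)=1.\]
We write $\|P\|$ for the sum of the absolute values of the coefficients of $P$, and $\KHI(K)$ for $\KHI(\RP^3,K;\CC)$. If $K$ is non-local, then $M$ is irreducible, since every sphere in $\RP^3$ bounds a ball.

\begin{thm}\label{inst}
Let $K$ be a non-local class $0$ knot of Seifert genus $g$. The Alexander grading $\KHI(K)=\bigoplus_{k=-g}^g\KHI(K,k)$ has the following properties.
\begin{enumerate}
\item The summands in gradings $k$ and $-k$ have equal dimension. The summand $\KHI(K,g)$ is nonzero, and if it has dimension $1$ then $K$ is fibered \cite{KM10,GhL23}.
\item The graded Euler characteristic is $\pm(\Delta_++\Delta_-)$ \cite{LYa}, and $\dim\KHI(K)\ge\|\Delta_+\|+\|\Delta_-\|$ \cite[Theorem 1.1]{LYb}.
\item We have $\dim\KHI(K)=\dim\In(\RP^3,K;\CC)\le2\dim\Khr(K)$, by \cite[Proposition 1.4]{KM11} and \cite[Corollary 1.5]{Yan}.
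\end{enumerate}
\end{thm}

We need one consequence of equality in (3).

\begin{lem}\label{middle}
If $\dim\KHI(K)=2\dim\Khr(K)=6$, then $\KHI(K,0)\ne0$.
\end{lem}

\begin{proof}
The inequality in (3) comes from a spectral sequence converging to $\In(\RP^3,K;\F)$. It is built from maps of skein cobordisms, so it respects the $\Z/4$ grading after a shift at each vertex. Its $E_1$ page is the tensor product of the reduced Khovanov complex of the mirror with a two-dimensional space supported in a single degree \cite[Sections 3.1 and 4.1]{Yan}. So its $E_2$ page has even dimension in each degree. The hypothesis forces the spectral sequence to collapse at $E_2$, and forces the dimensions over $\F$ and $\CC$ to agree in each degree. Thus the dimensions $b_0,\dots,b_3$ of the graded pieces of $\In(\RP^3,K;\CC)$ are all even.

Recall that $\KHI(K)$ is the generalized $2$-eigenspace of $\mu(\mathrm{pt})$ in the $\Z/8$-graded instanton homology $I$ of a closure of $M$. The only other eigenvalue is $-2$. The summand $\KHI(K,k)$ is the part on which $\mu(\overline S)$ has generalized eigenvalue $2k$, where $\overline S$ is a closed-up Seifert surface. The group $I$ has an involution of degree $4$, and excision identifies the quotient with $\In(\RP^3,K;\CC)$ as a relatively $\Z/4$-graded group \cite[Section 5]{KM11}.

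Suppose that $\KHI(K,0)=0$. Then $\mu(\overline S)$ is invertible on $\KHI(K)$. Multiplying the degree $n$ part of $I$ by $e^{2\pi\sqrt{-1}\,n/8}$ exchanges the two eigenspaces of $\mu(\mathrm{pt})$ and rescales $\mu(\overline S)$. Hence $\mu(\overline S)$ is invertible on all of $I$. It has degree $-2$, so $b_0=b_2$ and $b_1=b_3$. Then $6=2(b_0+b_1)$ is divisible by $4$, a contradiction.
\end{proof}

\section{A spectral sequence to the lift}\label{sec ss}

\subsection{The deformed differential}

Let $D$ be a diagram of a class $0$ knot $K$. Its preimage in $S^2$ is a diagram $D_1\cup D_2$ of $K_1\cup K_2$. Call a crossing of $D$ \textit{mixed} if its two preimages are crossings between $D_1$ and $D_2$. Define
\[\nu=\sum_{c\text{ mixed}}d_c^*,\qquad\partial=d+\nu.\]

\begin{lem}\label{square}
We have $\partial^2=0$.
\end{lem}

\begin{proof}
Saddle maps at different crossings commute, so $d^2=\nu^2=0$ and
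\[d\nu+\nu d=\sum_{c\text{ mixed}}(d_cd_c^*+d_c^*d_c).\]
Choose a projective line $\ell\subset\RP^2$ transverse to $D$ and missing the crossings, and fix a lift of the disk $\RP^2\setminus\ell$ to $S^2$. Cut $D$ into segments at the crossings and at the points of $\ell$. Call a segment \textit{red} if its lift lies on $D_1$. The color of a strand is unchanged at a crossing and changes at each point of $\ell$.

A crossing is mixed exactly when one of its two strands is red. By \eqref{neck}, applied once for each red strand at each crossing, $d\nu+\nu d$ is the sum of $X_e$ over those ends $e$ of red segments that lie at crossings. Each segment has two ends, so the sum over all ends of red segments is zero. Exactly one red segment ends at each point of $D\cap\ell$. Hence
\[d\nu+\nu d=\sum_{z\in D\cap\ell}X_z.\]
Every circle of every resolution is null-homologous, so it meets $\ell$ an even number of times. The right side is therefore zero.
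\end{proof}

Write $H(D)=H^{\ev}(D)\oplus H^{\od}(D)$ for the homology of $(C(D),\partial)$, split according to the parity of the vertices.

\subsection{Invariance}

The next proof is the obstruction argument of Gorsky and Hogancamp \cite{GH22}, applied to the tangle form of the Batson--Seed complex (cf.\ \cite{GuL22}).

\begin{lem}\label{reid}
The groups $H^{\ev}(D)$ and $H^{\od}(D)$ are unchanged by Reidemeister moves.
\end{lem}

\begin{proof}
Suppose $D$ and $D'$ differ by replacing a tangle $T$ in a disk with $T'$. Fix a lift of the disk to $S^2$, and call a strand red if its lift belongs to $K_1$. The tangles $T$ and $T'$ have the same red endpoints.

Let $[T]$ and $[T']$ be their complexes in Bar-Natan's category of dotted cobordisms over $\F$. On each, the reversed saddles at mixed crossings define an endomorphism $\nu$ with $\nu^2=0$. The computation in Lemma \ref{square} shows that $d\nu+\nu d$ is the sum of the dots at the red endpoints, and this commutes with every morphism. So the operators
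\[\delta\phi=d\phi+\phi d,\qquad\eta\phi=\nu\phi+\phi\nu\]
on $\Hom([T],[T'])$ commute and square to zero.

The homology of $\delta$ lies in homological degree $0$. For the first two moves, this is because both complexes are homotopy equivalent to one crossingless tangle. For the third move, both are homotopy equivalent to the complex of a braid. That complex is invertible, so its endomorphism complex is equivalent to that of the trivial braid.

Let $\phi_0\colon[T]\to[T']$ be the usual homotopy equivalence. We choose $\phi_k$ of bidegree $(-2k,-2k)$ inductively, so that $\delta\phi_k=\eta\phi_{k-1}$. This is possible because $\eta\phi_{k-1}$ is a $\delta$-cycle of homological degree $1-2k\neq0$. The sum $\phi=\sum_k\phi_k$ is finite and commutes with $d+\nu$.

Extend $\phi$ by the identity outside the disk and apply the TQFT. The resulting map commutes with the saddle maps outside the disk, so it is a chain map $(C(D),\partial)\to(C(D'),\partial)$. It preserves the parity of $j$ and does not increase $j$. Its associated graded map is the usual quasi-isomorphism of Khovanov complexes, so it is a quasi-isomorphism.
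\end{proof}

\begin{lem}\label{change}
The groups $H^{\ev}(D)$ and $H^{\od}(D)$ are unchanged by a crossing change at a mixed crossing.
\end{lem}

\begin{proof}
Changing a crossing $c$ interchanges the names of its two smoothings. This identifies the two chain groups and interchanges $d_c$ with $d_c^*$. If $c$ is mixed, it contributes $d_c+d_c^*$ to $\partial$, so the identification commutes with $\partial$. Suppose $c$ is positive before the change. Its contribution to $j$ changes from $v_c+1$ to $(1-v_c)-2$, which has the same parity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ss}]
Consider a mixed crossing with preimages $x,-x\in S^2$. If $K_1$ and $K_2$ have heights $h_1$ and $h_2$ over $x$, then they have heights $-h_2$ and $-h_1$ over $-x$. So $K_1$ passes over $K_2$ at both preimages or at neither. By changing mixed crossings, we obtain a diagram $D'$ for which $K_1$ always passes over $K_2$. This does not alter the diagram $D_1$.

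Realize $D_1$ by a knot in $S^2\times(0,1)$. Its image in $\RP^3$ has diagram $D'$, and lies in the open ball $\RP^3\setminus\RP^2$. Thus $D'$ represents the local knot of type $K_1$, and it can be moved into a disk by Reidemeister moves. A diagram in a disk has no mixed crossings. Lemmas \ref{reid} and \ref{change} now give
\[H^{\ev}(D)\cong\Kh(K_1),\qquad H^{\od}(D)=0.\]
By \eqref{split}, the complex $(\Cr^{\ev},\partial)$ has homology isomorphic to $\Khr(K_1)$, and $(\Cr^{\od},\partial)$ is acyclic.

Filter $(\Cr(D),\partial)$ by $j$. The $E_1$ page is $\Khr(K)$, and the $r$-th differential lowers $j$ by $2r$. Both $d$ and $\nu$ raise $i-j$ by $1$, so this differential has bidegree $(1-2r,-2r)$.
\end{proof}

In particular, $\Khr^{\ev}(K)$ has odd dimension and $\Khr^{\od}(K)$ has even dimension.

\section{The case of equality}\label{sec local}

Theorem \ref{ineq} follows from Theorem \ref{ss} and the next proposition. The proof is modelled on \cite{HN13,LS22}.

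\begin{prop}\label{local}
If $K$ is a class $0$ knot with $\Khr^{\od}(K)=0$, then $K$ is local.
\end{prop}

\begin{proof}
Let $Y=Y^{\od}$. Choose a loop in $\RP^3$ that generates $H_1(\RP^3)$ and misses the branch locus and the crossing balls. After adding a meridian if necessary, it lifts to a loop $\zeta$ in $Y$. This loop misses the surgery link, so it also lies in every $Y_v$. We first show that the Floer homology of $Y$ twisted by $\zeta$ vanishes.

The link surgeries complex \cite{OS05} is the direct sum of the groups $\widehat{\mathrm{CF}}(Y_v)$, with a differential that counts polygons in a Heegaard multi-diagram. All the $Y_v$ have the same $\alpha$-curves. Represent $\zeta$ on the Heegaard surface, put $T=1+x\in\F[[x]]$, and weight each polygon by $T^n$, where $n$ is the intersection number of $\zeta$ with its $\alpha$-boundary. This amounts to placing a local system on the $\alpha$-torus, which does not affect the proof of the link surgeries theorem. So over $\F((x))$, the weighted complex computes the twisted group $\HF(Y;\F((x))_\zeta)$.

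Write its differential as $\sum_{a,b\ge0}x^b\mathcal D_{a,b}$, where $\mathcal D_{a,b}$ moves $a$ steps in the cube. The homology of $\mathcal D_{0,0}$ is $\bigoplus_v\HF(Y_v)=E^{\od}(D)$. On this group, $\mathcal D_{1,0}$ induces the differential $d_1$ of $E^{\od}(D)$. Since $T^n=1+nx+\cdots$, the map $\mathcal D_{0,1}$ induces the action $A$ of $[\zeta]\in H_1(Y_v)/\mathrm{Tors}$.

Rescaling the generators at each vertex by a power of $x$ turns the differential into $\sum x^{a+b}\mathcal D_{a,b}$. The $x$-adic spectral sequence of the rescaled complex then gives
\begin{equation}\label{bock}
\dim\HF(Y;\F((x))_\zeta)\le\dim H\bigl(E^{\od}(D),d_1+A\bigr).
\end{equation}

At an odd vertex, $A$ acts on $W\otimes\Cr_v$ through the second factor, as multiplication by a linear form in the $X_Z$. So $A$ preserves the filtration \eqref{filt}, and it suffices to show that $d+A$ is acyclic on each subquotient. The first and last subquotients are sums of copies of $\Cr^{\od}$. There $d$ preserves $j$ and is acyclic by hypothesis, while $A$ lowers $j$. Hence $d+A$ is acyclic on them.

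The middle subquotient is the sum of the groups $\HF(Y_v)$ over even $v$. For such $v$, the manifold $Y_v$ is a connected sum of copies of $S^1\times S^2$, and $\HF(Y_v)$ is free over the exterior algebra on $H_1(Y_v;\F)$. The class of $\zeta$ in $H_1(Y_v;\F)$ is nonzero, because its image in $H_1(\RP^3;\F)$ is nonzero. Hence $A$ is acyclic at each even vertex. Filtering by $|v|$ shows that $d+A$ is acyclic on the middle subquotient too.

Thus the left side of \eqref{bock} vanishes. Over a field containing $\F(T)$, the twisted Floer homology of $Y$ vanishes if and only if $Y$ contains an embedded sphere having nonzero intersection number with $\zeta$ \cite[Theorem 1.1]{AL19}. So $Y$ contains a non-separating sphere.

Let $\iota$ be the covering involution. By the equivariant sphere theorem \cite{MY80}, $\pi_2(Y)$ is generated as a $\pi_1(Y)$-module by embedded spheres $S$ with $\iota S=S$ or $\iota S\cap S=\emptyset$. One of these spheres must be non-separating. Suppose that the branch locus, which is the mirror of $K$, is not local.

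If $\iota S\cap S=\emptyset$, then $S$ projects to a sphere in the irreducible knot exterior. So $S$ bounds a ball and separates. If $\iota S=S$, then $\iota|_S$ is a rotation, a reflection, or a free involution. For a rotation, $S$ is the full preimage of a sphere in $\RP^3$, so it separates. For a reflection, the branch locus bounds the disk $S/\iota$, so it is local. For a free involution, the branch locus misses the projective plane $S/\iota$, whose complement is an open ball. Every case gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ineq}]
Theorem \ref{ss} gives $\dim\Khr^{\ev}(K)\ge\dim\Khr(K_1)$. So the inequality holds, and equality forces $\Khr^{\od}(K)=0$. Then $K$ is local by Proposition \ref{local}. Conversely, a local knot and its lift have a common diagram in a disk.
\end{proof}

\section{The linking number of the lift}\label{sec lk}

Let $\lambda(K)$ be the linking number of $K_1$ and $K_2$, with orientations lifted from $K$. It is the sum of the signs of the mixed crossings in any diagram. For a class $0$ link $L$, let
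\[J_L(q)=\sum_{i,j}(-1)^iq^j\dim\Khr^{i,j}(L)=J_L^{\ev}(q)+J_L^{\od}(q),\]
where the two terms collect the even and the odd powers of $q$.

\begin{lem}\label{jones}
For a class $0$ knot $K$, the integer $\lambda(K)$ is even, and
\[J_K^{\ev}(1)=1,\qquad J_K^{\od}(1)=0,\qquad (J_K^{\ev})'(1)=(J_K^{\od})'(1)=\lambda(K).\]
\end{lem}

\begin{proof}
The state sum for $J$ gives the usual skein relation, which splits by parity:
\begin{equation}\label{skein}
q^{-2}J^\epsilon_{L_+}-q^2J^\epsilon_{L_-}=(q^{-1}-q)J^{\bar\epsilon}_{L_0}.
\end{equation}
So the pair $(J^{\ev}_L(1),J^{\od}_L(1))$ depends only on the homotopy classes of the components. For a class $0$ knot it is $(1,0)$. For two components of class $0$ it is $(0,2)$, since the unlink has $J=q+q^{-1}$. For two components of class $1$ it is $(-1,1)$, since two projective lines with one positive crossing have $J=q-q^2$.

Now let $L_\pm$ be knots. The components of $L_0$ have class $1$ if the crossing is mixed, and class $0$ otherwise. Differentiating \eqref{skein} at $q=1$ gives
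\begin{align*}
(J^{\ev}_{L_+})'(1)-(J^{\ev}_{L_-})'(1)&=4-2J^{\od}_{L_0}(1),\\
(J^{\od}_{L_+})'(1)-(J^{\od}_{L_-})'(1)&=-2J^{\ev}_{L_0}(1).
\end{align*}
Both differences are $2$ if the crossing is mixed and $0$ otherwise. The same is true of $\lambda(L_+)-\lambda(L_-)$. The two derivatives and $\lambda$ all vanish for the unknot, and $K$ can be unknotted by crossing changes.
\end{proof}

\begin{lem}\label{genus}
If $K$ has Seifert genus $g$ and $\dim\Khr^{\ev}(K)=1$, then $|\lambda(K)|\le2g$.
\end{lem}

\begin{proof}
Write $\lambda=\lambda(K)$. By Lemma \ref{jones}, $J^{\ev}_K=q^\lambda$. By \eqref{split} and the universal coefficient theorem, the only odd quantum gradings in which $\Kh(K;\Q)$ can be nonzero are $\lambda\pm1$.

Manolescu and Willis define $s(K)$ as the average of the filtration degrees of two nonzero classes $[\mathfrak s_o\pm\mathfrak s_{\bar o}]$ in Lee homology, and they prove that $|s(K)|\le2g$ \cite[Section 1]{MW}. The Lee differential preserves the parity of $j$. The two classes are supported on the oriented resolution, where the unreduced quantum grading is odd. So both filtration degrees lie in $\{\lambda-1,\lambda+1\}$. Hence $|\lambda|\le|s(K)|+1\le 2g+1$, and $\lambda$ is even.
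\end{proof}

For a symmetric Laurent polynomial $P$, put $a(P)=P''(1)/2$. Thus $a(t^m+t^{-m})=m^2$.

\begin{lem}\label{alex}
For a class $0$ knot $K$, we have $|\lambda(K)|=2\,|a(\Delta_+)-a(\Delta_-)|$.
\end{lem}

\begin{proof}
Let $\widetilde M$ be the exterior of $K_1\cup K_2$, and give it coefficients in $\Q(t)$ by sending both meridians to $t$. Its chain complex is the direct sum of the chain complexes of $M$ with $u=1$ and with $u=-1$. Its torsion is $\widetilde\Delta(t,t)$, where $\widetilde\Delta$ is the two-variable Alexander polynomial of $K_1\cup K_2$. So, up to a factor $\pm t^n$,
\[\widetilde\Delta(t,t)=\frac{\Delta_++\Delta_-}{t-1}\cdot\frac{\Delta_+-\Delta_-}{t-1}.\]
Here a torsion is taken to be zero if its complex is not acyclic. At $t=1$, the left side is $\pm\lambda(K)$ by the Torres formula; see \cite{Tur86} for these facts. The right side is $2(a(\Delta_+)-a(\Delta_-))$, because $\Delta_+-\Delta_-$ is symmetric and vanishes at $1$.
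\end{proof}

\section{Detection results}\label{sec det}

The following special case of Morimoto's classification \cite{Mor89} has a short direct proof.

\begin{lem}\label{gof}
Up to homeomorphism, $\RP^3$ contains at most one genus one fibered knot whose monodromy has trace $0$.
\end{lem}

\begin{proof}
A matrix of trace $0$ in $\mathrm{SL}(2,\Z)$ is conjugate to a quarter turn or its inverse. This determines the exterior and the boundary of the page, up to homeomorphism. The exterior is Seifert fibered over a disk with cone points of orders $2$ and $4$, and a regular fiber meets the boundary of the page four times.

The meridian meets the boundary of the page once. It also meets the regular fiber once, since otherwise the filling would be reducible or have three exceptional fibers. For the slopes that meet the boundary of the page once, the intersection numbers with the regular fiber form an arithmetic progression with difference $4$. At most one of them is $\pm1$, so the meridian is determined.
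\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The local trefoils have $\dim\Khr=3$, and so do $2_1$ and its mirror by Example \ref{ex21}.

Conversely, suppose $\dim\Khr(K)=3$. If $K$ is local, it is a trefoil by \cite[Theorem 1.4]{BaS22}. So assume that $K$ is non-local, of genus $g$. By Proposition \ref{local} and Theorem \ref{ss},
\[\dim\Khr^{\ev}(K)=1,\qquad\dim\Khr^{\od}(K)=2.\]
The two odd generators cancel in the spectral sequence of Theorem \ref{ss}. Hence $J_K^{\od}=\pm(q^j-q^{j-2r})$ for some $j$ and some $r\ge1$, and Lemma \ref{jones} gives $|\lambda(K)|=2r$. By Lemmas \ref{genus} and \ref{alex},
\begin{equation}\label{key}
1\le r=|a(\Delta_+)-a(\Delta_-)|\le g.
\end{equation}

Theorem \ref{inst} gives $\|\Delta_+\|+\|\Delta_-\|\le\dim\KHI(K)\le6$. Put $P_m=t^m+t^{-m}$ for $m\ge1$. A symmetric polynomial with value $1$ at $t=1$ has odd norm. If its norm is at most $5$, it is one of
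\[1,\qquad P_m-1,\qquad 3-P_m,\qquad P_m-P_n+1\quad(m\ne n).\]
By \eqref{key}, $\Delta_+\ne\Delta_-$. After exchanging them if necessary, we are in one of four cases, with $m\neq n$ in the first two.
\[
\begin{array}{c|c|c|c|c}
 &\Delta_+&\Delta_-&\Delta_++\Delta_-&r\\ \hline
\text{(a)}&P_m-1&P_n-1&P_m+P_n-2&|m^2-n^2|\\
\text{(b)}&P_m-P_n+1&1&P_m-P_n+2&|m^2-n^2|\\
\text{(c)}&3-P_m&1&4-P_m&m^2\\
\text{(d)}&P_m-1&1&P_m&m^2
\end{array}
\]

In cases (a), (b) and (c), the graded Euler characteristic has norm $6$. It therefore determines the dimension of every $\KHI(K,k)$, and $g$ is its top degree.

In cases (a) and (b) we get $g=\max(m,n)\ge2$. Then $r\ge g^2-(g-1)^2=2g-1>g$, contradicting \eqref{key}.

In case (c) we get $g=m$ and $r=g^2$, so $g=1$. Moreover $\dim\KHI(K,1)=1$, so $K$ is fibered. Its homological monodromy $B$ has characteristic polynomial $t^2-4t+1$. One of the two branched double covers is the open book with monodromy $B^2$, and its first homology has order $|\det(B^2-I)|=2\cdot6=12$. But \eqref{HFbound} bounds $\dim\HF$ by $8$ for one cover and by $10$ for the other. This is a contradiction.

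So we are in case (d), where $g\ge m$. Suppose $g>m$. Then the groups $\KHI(K,\pm g)$ are nonzero with Euler characteristic $0$, so each has dimension at least $2$. Together with $\KHI(K,\pm m)$, they account for six dimensions. This forces $\dim\KHI(K)=6$ and $\KHI(K,0)=0$, contradicting Lemma \ref{middle}. Hence $g=m$, and \eqref{key} gives $g=1$. The dimension of $\KHI(K,1)$ is odd and at most $3$, and Lemma \ref{middle} again excludes $3$. So $K$ is a genus one fibered knot, and its monodromy has characteristic polynomial $t^2+1$.

This argument applies in particular to $2_1$. By Lemma \ref{gof}, some homeomorphism of $\RP^3$ carries $K$ to $2_1$. Orientation-preserving homeomorphisms of $\RP^3$ are isotopic to the identity \cite{Bon83}, so $K$ is isotopic to $2_1$ or its mirror.
\end{proof}

\begin{proof}[Proof of Corollary \ref{chen cor}]
The complex $E^{\ev}(D)$ is the direct sum of two copies of $\Cr^{\ev}$ and the cones of two chain maps
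\[\psi\colon\Cr^{\ev}\to\Cr^{\od},\qquad\psi'\colon\Cr^{\od}\to\Cr^{\ev},\]
each of which raises $i$ by $1$. All four summands have odd-dimensional homology, so the total dimension is at least $4$. It equals $4$ for the unknot.

If equality holds, then $\dim\Khr^{\ev}(K)=1$ and both cones have one-dimensional homology. If $\Khr^{\od}(K)\ne0$, it must then have dimension $2$, and both $\psi$ and $\psi'$ are nonzero on homology. So the odd generators lie in homological degrees $i_0+1$ and $i_0-1$, where $i_0$ is the degree of the even generator. This contradicts $J_K^{\od}(1)=0$. Hence $\dim\Khr(K)=1$, and $K$ is the unknot by \cite[Theorem 1.1]{Yan}.
\end{proof}

We turn to alternating knots. A diagram is \textit{alternating} if its preimage in $S^2$ is. For a connected class $0$ diagram, this means that there is a checkerboard coloring in which every $0$-smoothing joins the black corners. The proof below is a spanning tree expansion in the style of \cite{Weh08}. Its first step is closely related to the results of Boyle and Spyropoulos \cite{BoS26} on alternating links.

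\begin{proof}[Proof of Theorem \ref{alt}]
For a class $0$ diagram $G$ with a marked point, let $n(G)$ be the number of resolutions with one circle. Let $\rho(G)$ be the dimension over $\CC$ of $\In$ of the corresponding link. Fix an alternating diagram $D$ of $K$.

\textit{Step 1: $n(D)\le\dim\Khr(K)$.} Since $K$ is non-local, all regions of $D$ are disks. If there are $b$ black and $w$ white regions, then $b+w=N+1$. If $D_v$ is one circle, the disk it bounds is a tree of all the black regions or a tree of all the white regions. Accordingly $|v|=w$ or $|v|=w-1$, and these two kinds of resolution have opposite parity. At $q=\sqrt{-1}$, only one-circle resolutions contribute to $J_K$, and each contributes a unit depending only on $|v|$. Hence
\[n(D)=|J_K^{\ev}(\sqrt{-1})|+|J_K^{\od}(\sqrt{-1})|\le\dim\Khr(K).\]

\textit{Step 2: $\rho(G)\le2n(G)$ for connected $G$.} Call a crossing \textit{nugatory} if one of its smoothings disconnects $G$. Such a crossing lies on a simple closed curve that misses the rest of $G$ and bounds a disk. If all crossings are nugatory, an innermost such disk contains a kink. By induction $G$ is then a diagram of the unknot, with $\rho(G)=2$ and $n(G)=1$. Otherwise some crossing has two connected smoothings $G_0$ and $G_1$. We have $n(G)=n(G_0)+n(G_1)$, and the skein exact triangle \cite[Proposition 6.11]{KM11} gives $\rho(G)\le\rho(G_0)+\rho(G_1)$. The claim follows by induction.

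\textit{Step 3: $\rho(2_1)\le4$.} The fiber of the left-handed trefoil in $S^3$ contains a Hopf band, whose core $\gamma$ is unknotted and has surface framing $1$. After $1$-surgery on $\gamma$, the fiber compresses and the trefoil becomes the unknot in $S^3$. The effect of $2$-surgery on $\gamma$ is to add a negative Dehn twist to the monodromy. This gives a genus one fibered knot in $\RP^3$ with trace $0$, which is $2_1$ or its mirror by Lemma \ref{gof}. The surgery exact triangle \cite[Theorem 2.5]{Yan} gives $\rho(2_1)\le1+3$.

\textit{Step 4: $\rho(D)\le2n(D)-2$.} Choose a resolution $v$ with one circle, and record the crossings as chords on this circle. Some chord $c$ gives a $1$-to-$1$ bifurcation. Otherwise a neighborhood of the circle and its chords would be orientable, and $D$ would lie in a disk.

The ends of $c$ divide the circle into two arcs. Both smoothings at $c$ join these arcs into one circle, so restoring the crossing $c$ closes up each arc separately. Since $K$ is a knot, some other chord $c'$ must join the two arcs.

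Let $G$ be obtained by smoothing all crossings except $c$ and $c'$ according to $v$. It is alternating, connected, and not contained in a disk. It has no nugatory crossing, because $c$ and $c'$ interlace. It has three regions, so one of its Tait graphs has one vertex and two loops. Both loops are one-sided, since a two-sided loop gives a nugatory crossing. So $G$ is the standard diagram of $2_1$ or its mirror, and $n(G)=3$.

Starting from $D$, repeatedly choose a non-nugatory crossing other than $c$ and $c'$, and smooth it according to $v$. The process ends with a diagram $D^*$ in which all crossings other than $c$ and $c'$ are nugatory. The disk belonging to such a crossing meets the circle $D_v$ in one arc. It cannot contain $c$, which is a $1$-to-$1$ bifurcation, and so it cannot contain $c'$, which interlaces $c$. Thus $D^*$ is obtained from $G$ by adding kinks, and Step 3 gives $\rho(D^*)\le2n(D^*)-2$. At each stage, the smoothing we discarded is connected and satisfies Step 2. Adding the skein inequalities gives $\rho(D)\le2n(D)-2$, and Step 1 completes the proof.
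\end{proof}

Two problems remain open. We have not treated class $1$ knots, whose preimage is connected, so that Theorem \ref{ss} has no direct analogue. Nor have we proved the strict inequality of Theorem \ref{alt} for all non-local class $0$ knots.

The proof of Theorem \ref{main} also suggests a stronger statement. If $\dim\Khr^{\ev}(K)=1$, then Theorem \ref{ss} and \cite{KM11} show that $K_1$ and $K_2$ are unknots, whatever the size of the odd part. The antipodal closures of the braids $\sigma^{2n}$ have $\dim\Khr^{\ev}=1$, and we know no other examples.

\begin{conj}
A class $0$ knot with $\dim\Khr^{\ev}(K)=1$ is the antipodal closure of $\sigma^{2n}$ for some $n\in\Z$.
\end{conj}

\begin{thebibliography}{BaSe15}

\bibitem[AL19]{AL19} A. Alishahi and R. Lipshitz, \emph{Bordered Floer homology and incompressible surfaces}, Ann. Inst. Fourier \textbf{69} (2019).

\bibitem[APS04]{APS04} M. Asaeda, J. Przytycki and A. Sikora, \emph{Categorification of the Kauffman bracket skein module of $I$-bundles over surfaces}, Algebr. Geom. Topol. \textbf{4} (2004).

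\bibitem[BaS22]{BaS22} J. Baldwin and S. Sivek, \emph{Khovanov homology detects the trefoils}, Duke Math. J. \textbf{171} (2022).

\bibitem[BN05]{BN05} D. Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. \textbf{9} (2005).

\bibitem[BaSe15]{BaSe15} J. Batson and C. Seed, \emph{A link-splitting spectral sequence in Khovanov homology}, Duke Math. J. \textbf{164} (2015).

\bibitem[Bon83]{Bon83} F. Bonahon, \emph{Diff\'eotopies des espaces lenticulaires}, Topology \textbf{22} (1983).

\bibitem[BoS26]{BoS26} K. Boyle and D. Spyropoulos, \emph{Myopic Tutte polynomials and Khovanov homology in $\mathbb{R}P^3$}, arXiv:2609.40122.

\bibitem[Che21]{Che21} D. Chen, \emph{Khovanov-type homologies of null homologous links in $\RP^3$}, arXiv:2104.04779.

\bibitem[Dro90]{Dro90} Yu. Drobotukhina, \emph{An analogue of the Jones polynomial for links in $\mathbb{R}P^3$ and a generalization of the Kauffman--Murasugi theorem}, Algebra i Analiz \textbf{2} (1990).

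\bibitem[Dro94]{Dro94} Yu. Drobotukhina, \emph{Classification of links in $\mathbb{R}P^3$ with at most six crossings}, Adv. Soviet Math. \textbf{18} (1994).

\bibitem[FJR11]{FJR11} S. Friedl, A. Juh\'asz and J. Rasmussen, \emph{The decategorification of sutured Floer homology}, J. Topol. \textbf{4} (2011).

\bibitem[GhL23]{GhL23} S. Ghosh and Z. Li, \emph{Decomposing sutured monopole and instanton Floer homologies}, Selecta Math. \textbf{29} (2023).

\bibitem[GH22]{GH22} E. Gorsky and M. Hogancamp, \emph{Hilbert schemes and $y$-ification of Khovanov--Rozansky homology}, Geom. Topol. \textbf{26} (2022).

\bibitem[GuL22]{GuL22} O. S. Gujral and A. S. Levine, \emph{Khovanov homology and cobordisms between split links}, J. Topol. \textbf{15} (2022).

\bibitem[HN13]{HN13} M. Hedden and Y. Ni, \emph{Khovanov module and the detection of unlinks}, Geom. Topol. \textbf{17} (2013).

\bibitem[KM10]{KM10} P. Kronheimer and T. Mrowka, \emph{Knots, sutures, and excision}, J. Differential Geom. \textbf{84} (2010).

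\bibitem[KM11]{KM11} P. Kronheimer and T. Mrowka, \emph{Khovanov homology is an unknot-detector}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{113} (2011).

\bibitem[LYa]{LYa} Z. Li and F. Ye, \emph{Instanton Floer homology, sutures, and Euler characteristics}, arXiv:2101.05169.

\bibitem[LYb]{LYb} Z. Li and F. Ye, \emph{An enhanced Euler characteristic of sutured instanton homology}, arXiv:2107.10490.

\bibitem[LS22]{LS22} R. Lipshitz and S. Sarkar, \emph{Khovanov homology detects split links}, Amer. J. Math. \textbf{144} (2022).

\bibitem[MW]{MW} C. Manolescu and M. Willis, \emph{A Rasmussen invariant for links in $\RP^3$}, arXiv:2301.09764.

\bibitem[MY80]{MY80} W. Meeks and S.-T. Yau, \emph{Topology of three dimensional manifolds and the embedding problems in minimal surface theory}, Ann. of Math. \textbf{112} (1980).

\bibitem[Mor89]{Mor89} K. Morimoto, \emph{Genus one fibered knots in lens spaces}, J. Math. Soc. Japan \textbf{41} (1989).

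\bibitem[OS05]{OS05} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. \textbf{194} (2005).

\bibitem[Shu14]{Shu14} A. Shumakovitch, \emph{Torsion of Khovanov homology}, Fund. Math. \textbf{225} (2014).

\bibitem[Tur86]{Tur86} V. Turaev, \emph{Reidemeister torsion in knot theory}, Russian Math. Surveys \textbf{41} (1986).

\bibitem[TT06]{TT06} V. Turaev and P. Turner, \emph{Unoriented topological quantum field theory and link homology}, Algebr. Geom. Topol. \textbf{6} (2006).

\bibitem[Weh08]{Weh08} S. Wehrli, \emph{A spanning tree model for Khovanov homology}, J. Knot Theory Ramifications \textbf{17} (2008).

\bibitem[Yan]{Yan} H. Yang, \emph{Instantons and Khovanov homology in $\RP^3$}, arXiv:2402.15716.

\end{thebibliography}

\end{document}
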